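\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sC}{\mathscr{C}}\newcommand{\sX}{\mathscr{X}}
\newcommand{\sM}{\mathscr{M}}\newcommand{\sV}{\mathscr{V}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vm}{\mathscr{V}_{\mathrm{mot}}}
\newcommand{\Htr}{H^2_{\mathrm{tr}}}
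\newcommand{\Poinc}{\operatorname{Poinc}_{\ell}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\CHM}{CHM}\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Var}{Var}
\let\leq\leqslant\let\geq\geqslant

\title{The motivic Tamagawa number of an arbitrary family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G10, 14C15 (11M41, 14J45)}
\keywords{Motivic Tamagawa number, motivic Euler product, Chow motive,
decomposition of the diagonal}

\begin{document}

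\begin{abstract}
Bourqui attached a motivic Tamagawa number to a constant family over a
curve, in a cohomological completion of the Grothendieck ring of Chow
motives. We construct it for arbitrary families in every characteristic,
and we find the exact condition for its convergence when the first Betti
number vanishes. For Fano varieties of any dimension, and more generally
for varieties with trivial zero-cycles, we prove convergence in a
completion defined without cohomology. Over every finite field the
defining series specializes to Peyre's number. Finally, we show that
convergence for the dimensional filtration fails, already for cubic
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano variety over the function field of a curve $\sC$ over a
finite field. The constant that Manin's conjecture predicts for $X$
involves Peyre's Tamagawa number \cite{Pe}, an Euler product whose factors
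count points on the fibres of a model of $X$. One would like to lift this
number to a virtual motive, which would make sense over any ground field
$k$. Since the product is infinite, the lift lives in a completed
Grothendieck ring, and its interest depends on how much the completion
remembers.

Bourqui \cite{Bo} constructed such a lift for a constant family whose
geometric Picard group is free of rank $b_2$, under a vanishing condition
on coherent cohomology. His completion is defined by the degree of the
$\ell$-adic Poincar\'e polynomial. It is thus cohomological, and over an
algebraically closed field it records only Betti numbers. He obtained a
purely motivic statement for surfaces with trivial zero-cycles in
characteristic zero, and he recovered Peyre's number over large finite
fields. He left open the case of non-constant families, even isotrivial
ones, the purely motivic statement in higher dimension, the case of small
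finite fields, and convergence for the dimensional filtration.

Bilu's Euler products \cite{Bi} later allowed Faisant \cite[\S3.1]{Fa} to
treat non-constant families in the Grothendieck ring of varieties, when $k$
is a subfield of $\bC$ and the Galois action on the Picard group is
trivial. His topology is given by the weight of the Hodge realization, so
it too is cohomological. Dimensional convergence is known if one assumes
that the local factor equals $1$ up to terms of dimension $\leq-2$
\cite[Lemma 4.1]{Fa2}, as it does for split toric varieties \cite{Bo09}.
For the latter, Bilu, Das and Howe \cite{BDH} compared convergence by
weights with point counting.

In this text we take up the four problems above. We allow any
characteristic, any Galois action on the N\'eron--Severi group, and any bad
fibres. When $b_1(X)=0$, we prove that the Tamagawa product converges for a
filtration by weights, which refines Bourqui's, if and only if the
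transcendental part of $H^2(X)$ has no geometric monodromy invariant. When
$X$ has trivial zero-cycles, for instance when it is Fano, we prove that it
converges for a filtration defined by algebraic cycles alone. This holds in
every dimension and uses no conjecture on Chow--K\"unneth decompositions.
For constant families the limit lifts Bourqui's (Theorem \ref{thm:main}).

Over every finite field, counting points in the defining series gives
Peyre's number (Theorem \ref{thm:finite}). Bourqui's method of summing by
weights works as soon as $\sum_{i\geq2}b_i(X)q^{-i/2}<1$. This bound is
almost sharp, so his restriction on $q$ cannot simply be dropped
(Proposition \ref{prop:sharp}). For constant families it disappears if
summation is replaced by analytic continuation. The question on the
dimensional filtration has a negative answer. We give a criterion for
dimensional convergence, make it explicit for threefolds, and show that it
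fails for every smooth cubic fourfold in characteristic zero
(Theorem \ref{thm:dim} and Corollary \ref{cor:dim}).

We write Euler products by means of plethystic logarithms, as in
\cite[\S2.3]{BDH} and \cite[\S3]{BH}, but with motives over the curve as
coefficients. The decomposition of the diagonal of Bloch and Srinivas
\cite{BS} then shows that all the resulting factors but one are small for
the dimensional filtration. The remaining factor is the zeta function of a
single virtual motive, which can be studied directly. The Hodge-theoretic
obstruction that we find in it is of the same kind as those met for
symmetric powers in \cite{VW} and \cite{Li}.

Some limitations should be stated. We do not prove the purely motivic
convergence under a cohomological hypothesis alone. In dimension at least
four, we do not prove that our Hodge conditions suffice for dimensional
convergence. Nothing is claimed about height zeta functions.

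\tableofcontents

\section{Some reminders and notation}

\subsection{Grothendieck rings of motives}

All motives have rational coefficients. We write $\CHM(F)$ for the category
of Chow motives over a field $F$, $\bL$ for the Lefschetz motive and $\bT$
for its inverse. The same letters denote their classes. For $Y$ smooth and
projective, put $M(Y)=h(Y)^\vee$. If $Y$ has pure dimension $n$, then
$M(Y)=h(Y)\otimes\bT^n$, so the class of $M(Y)$ is the ``density''
$[Y]\bL^{-n}$. A motive is \emph{effective} if it is a direct summand of
some $M(Y)$. Let $\wt M(Y)$ be the kernel of the split epimorphism
$M(Y)\to M(\pi_0(Y))$. A motive is \emph{reduced} if it is a direct summand
of some $\wt M(Y)$. The $\ell$-adic realization of an effective (resp.\
reduced) motive lies in degrees $\leq0$ (resp.\ $\leq-1$).

\begin{lemma}\label{lm:reduced}
An effective motive is the direct sum of an Artin motive and a reduced
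motive.
\end{lemma}

\begin{proof}
We have $\Hom(\wt M(Y),M(\pi_0(Y)))=0$. Hence an idempotent $p$ of
$M(\pi_0(Y))\oplus\wt M(Y)$ is triangular. If $p'$ is its diagonal part,
the unipotent automorphism $pp'+(1-p)(1-p')$ conjugates $p'$ to $p$.
\end{proof}

Passing to the perfect closure of $F$ changes neither the rational Chow
groups nor the category of effective motives. Indeed, a smooth projective
variety over the perfect closure has a Frobenius twist defined over $F$,
and this twist has the same motive. We therefore lose nothing by fixing a
\emph{perfect} field $k$. We also fix a prime $\ell$ invertible in $k$ and
an embedding $\bQ_\ell\subset\bC$, and we put $\sM=K_0(\CHM(k))$ and
$\sM_\bQ=\sM\otimes\bQ$.

By Bondarko's theorem \cite{Bon1,Bon2}, $\sM$ is also the Grothendieck ring
of Voevodsky's category $\DM_{\mathrm{gm}}(k)$, and the class of an
effective geometric motive is an integral combination of classes of
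effective Chow motives. In particular, every variety $f\colon Y\to\Spec k$
has a class $[Y]=[f_!\un]\in\sM$.

A geometric motive $M$ spreads out over a finitely generated subring of
$k$, over which its realization is generically mixed \cite{De}. This
defines the \emph{weights} of the groups $H^i(M)$. If $M$ is a Chow motive,
$H^i(M)$ is pure of weight $i$. The Poincar\'e polynomial $\Poinc$ of
\cite{Bo}, which sends a Chow motive to $\sum_i[H^i(M)]u^i$, is therefore
given in general by
\[
\Poinc([M])=\sum_{i,w}(-1)^{i+w}\,[\mathrm{gr}_wH^i(M)]\,u^w .
\]
If $k$ is finite, $\Fr$ denotes the geometric Frobenius and $\#b$ denotes
the value of $\Tr(\Fr|\Poinc(b))$ at $u=-1$. Thus $\#[Y]=|Y(k)|$.

\subsection{Zeta functions and logarithms}

Let $R$ be the Grothendieck ring of a pseudo-abelian $\bQ$-linear tensor
category. There is a unique morphism of groups
$b\mapsto Z(b,t)=\sum_n\sigma^n(b)t^n$ from $R$ to $1+tR[[t]]$ such that
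$\sigma^n[M]=[\Sym^nM]$. It satisfies
$Z(-[M],t)=\sum_n(-1)^n[\wedge^nM]t^n$. The operations $\Phi_n$ defined by
$t\frac{d}{dt}\log Z(b,t)=\sum_{n\geq1}\Phi_n(b)t^n$ are ring morphisms,
and $\Phi_m\Phi_n=\Phi_{mn}$ \cite{He}. In $\sM$, the formula
$\sigma^n[M]=[\Sym^nM]$ holds for all geometric motives
\cite[Theorem 1]{Gu}. The realization of $Z(b,t)$ is computed by
Macdonald's formula (see \cite[\S2.6]{Bo}).

Every series $F=1+\sum_{j\geq1}f_jt^j$ in $R[[t]]$ can be written uniquely
as
\[
F=\prod_{m\geq1}Z(\Log_mF,t^m),\qquad \Log_mF\in R .
\]
We have $\Log_1F=f_1$ and $\Log_m(FF')=\Log_mF+\Log_mF'$. Taking logarithms
and applying M\"obius inversion gives, in $R\otimes\bQ$,
\begin{equation}\label{eq:mobius}
\Log_m(1+at)=\frac1m\sum_{e|m}\mu(e)(-1)^{m/e-1}\Phi_e(a)^{m/e}.
\end{equation}

A decreasing filtration $(\Fil^w)_{w\in\bZ}$ of $R$ by subgroups is
\emph{multiplicative} if $1\in\Fil^0$ and
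$\Fil^v\Fil^w\subset\Fil^{v+w}$. It is a \emph{$\sigma$-filtration} if
moreover $\sigma^n(\Fil^w)\subset\Fil^{nw}$ for all $n$ and $w$. In that
case $\Phi_n(\Fil^w)\subset\Fil^{nw}$ as well.

\begin{lemma}\label{lm:log}
Let $\Fil$ be a $\sigma$-filtration and $w$ an integer. Then
$f_j\in\Fil^{wj}$ for all $j$ if and only if $\Log_mF\in\Fil^{wm}$ for all
$m$.
\end{lemma}

\begin{proof}
The series satisfying the first condition form a $t$-adically closed group,
which contains $Z(b,t^m)$ whenever $b\in\Fil^{wm}$. This gives one
implication. The other follows by induction on $n$, since $\Log_nF$ is the
coefficient of $t^n$ in $F\prod_{m<n}Z(\Log_mF,t^m)^{-1}$.
\end{proof}

\subsection{Motives over a curve}

Let $\sC$ be a smooth, projective, geometrically connected $k$-curve, of
genus $g$ and function field $K$. Let $U$ be a non-empty open subset or a
closed point of $\sC$, with structure morphism $\pi$. We use the category
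$\DM_c(U)$ of constructible rational motives, its six operations and its
continuity property \cite{CD}. We also use its $\ell$-adic realization,
which commutes with the six operations \cite{CD2}.

For $f\colon\mathscr Y\to U$ smooth and projective, put
$M(\mathscr Y/U)=f_!f^!\un$. Direct summands of such objects are called
effective. Their twists by powers of $\bT$ form a pseudo-abelian tensor
category $\CHM(U)$. For $M$ in $\CHM(U)$, the cohomology sheaf $\cH^j(M)$
is lisse and pure of weight $j$. Define an additive map
\[
\int_U\colon K_0(\CHM(U))\longrightarrow\sM,\qquad [M]\longmapsto[\pi_!M].
\]
If $U'\subset U$ are open and non-empty, the localization triangle gives
\begin{equation}\label{eq:loc}
\int_Ub=\int_{U'}b|_{U'}+\sum_{x\in U\setminus U'}\int_xb_x .
\end{equation}
For $b\in\sM$, the projection formula gives $\int_U\pi^*b=[U]\,b$.

\section{The motivic Euler product over a curve}

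\subsection{Definition}

\begin{defi}\label{def:euler}
Let $U\subset\sC$ be open and non-empty, and let
$F\in1+tK_0(\CHM(U))[[t]]$. The \emph{Euler product} of $F$ is
\[
E_U(F)=\prod_{m\geq1}Z\Bigl(\int_U\Log_mF,\ t^m\Bigr)\in1+t\sM[[t]].
\]
\end{defi}

\subsection{Properties}

We first check that this lifts the usual Euler product, and then that it
extends the one used in \cite{Bo09,Bo}.

\begin{prop}\label{prop:count}
If $k$ is finite, then $\#E_U(F)=\prod_x(\#F_x)(t^{\deg x})$. Here $x$ runs
through the closed points of $U$, and the points of $F_x$ are counted over
the residue field $\kappa_x$.
\end{prop}

\begin{proof}
For $b\in K_0(\CHM(U))$, the series $\#Z(\int_Ub,t)$ is the alternating
product of the inverse characteristic polynomials of $\Fr$ on the
cohomology of $b$ with compact supports. By Grothendieck's trace formula it
equals $\prod_x\#Z(b_x,t^{\deg x})$. Take $b=\Log_mF$, replace $t$ by
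$t^m$, and multiply over $m$.
\end{proof}

Define $\psi_n(\sC)\in\sM_\bQ$ by $\Phi_n[\sC]=\sum_{e|n}e\,\psi_e(\sC)$.
Powers with exponent in $\sM_\bQ$ are defined by the binomial series.

\begin{prop}\label{prop:constant}
Let $F\in1+t\sM[[t]]$, and let $\Phi_nF$ be obtained by applying $\Phi_n$
to its coefficients. Then, in $\sM_\bQ[[t]]$,
\[
E_\sC(\pi^*F)=\prod_{n\geq1}(\Phi_nF)(t^n)^{\psi_n(\sC)} .
\]
\end{prop}

\begin{proof}
Put $b_m=\Log_mF$. Then
$\log(\Phi_nF)(t^n)=\sum_{m,j}\Phi_{nj}(b_m)t^{njm}/j$. So the logarithm of
the right-hand side is
\[
\sum_{m,r}\Phi_r(b_m)\frac{t^{rm}}{r}\sum_{n|r}n\,\psi_n(\sC)
=\sum_{m,r}\Phi_r([\sC]\,b_m)\frac{t^{rm}}{r},
\]
which is the logarithm of the left-hand side.
\end{proof}

\section{The motivic Tamagawa volume}

\subsection{The classical Tamagawa volume}

Let $X$ be a smooth, projective, geometrically integral $K$-variety of
dimension $d\geq1$. Write $\NS$ for the N\'eron--Severi group of
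$X_{\overline K}$ modulo torsion, and put
\[
\Htr(X)=H^2(X_{\overline K},\bQ_\ell)\big/\NS\otimes\bQ_\ell(-1).
\]
By a \emph{model} of $X$ we mean a smooth quasi-projective $\sC$-scheme
$\sX$ with generic fibre $X$, together with an integer $e_Y$ for each
connected component $Y$ of each closed fibre, almost all the $e_Y$ being
zero. The model is \emph{constant} if $\sX=X_0\times_k\sC$ and all the
$e_Y$ are zero.

Suppose that $k$ has $q$ elements, that $b_1(X)=0$ and that $\Htr(X)=0$.
Put $q_x=|\kappa_x|$ and let $I_x$ be an inertia group at $x$. The Tamagawa
volume of the model is
\begin{equation}\label{eq:classical}
\sV(\sX)=q^{(1-g)d}\prod_{x}
\Bigl(\det\bigl(1-q_x^{-1}\Fr_x\mid\NS_\bQ^{I_x}\bigr)
\sum_{Y\subset\sX_x}|Y(\kappa_x)|\,q_x^{-d-e_Y}\Bigr).
\end{equation}
When $\sX$ is a weak N\'eron model, this is the volume of the adelic space
of $X$ for Peyre's measure \cite{Pe}, the integers $e_Y$ recording the
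choice of metric. By N\'eron's smoothening \cite[Chapter 3]{BLR}, every
metric defined by a line bundle on a projective model arises in this way.
As in \cite{Bo}, we leave out the leading term of the Artin $L$-function.

\subsection{Its motivic analogue}\label{ss:analogue}

Let $k$ be any perfect field again. Let $U$ be the largest open subset of
$\sC$ over which $\sX$ is projective and the $e_Y$ vanish. The fibres over
$U$ are geometrically connected. The Galois representation $\NS_\bQ$ embeds
in $H^2(X_{\overline K},\bQ_\ell(1))$, so it is unramified on $U$. It
defines an Artin motive $A$ in $\CHM(U)$, which is isomorphic to its dual.
Put
\begin{equation}\label{eq:F}
a=[M(\sX_U/U)]-1,\qquad
F(t)=(1+at)\sum_{i\geq0}(-1)^i[\wedge^iA]\,\bT^it^i .
\end{equation}
The second factor is $Z(-[A]\bT,t)$, and $F(1)$ is the motivic form of the
local factor in \eqref{eq:classical}. We write
\[
N_m=\int_U\Log_mF,\qquad
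E(t)=E_U(F)=\prod_{m\geq1}Z(N_m,t^m)=\sum_{n\geq0}c_nt^n .
\]

The finitely many points $x\notin U$ play no part in the convergence. For
such a point, let $G_x$ be the $\kappa_x$-torus with character group
$\NS^{I_x}$, let $r_x$ be its dimension, and choose an integer $e$ which is
at least every $e_Y$. The class
\[
\sV_x=\Bigl[\Res_{\kappa_x/k}\Bigl(G_x\times
\coprod_{Y\subset\sX_x}Y\times\mathbf A^{e-e_Y}\Bigr)\Bigr]\,
\bL^{-(d+r_x+e)\deg x}\in\sM
\]
does not depend on $e$. If $k$ is finite, then
$|G_x(\kappa_x)|=\det(q_x-\Fr_x\mid\NS_\bQ^{I_x})$, so $\#\sV_x$ is the
factor at $x$ in \eqref{eq:classical}.

\begin{defi}
Put $\tau=\bL^{(1-g)d}\prod_{x\notin U}\sV_x$. In any completion of $\sM$
in which $\sum_nc_n$ converges, the \emph{motivic Tamagawa volume} of the
model is
\[
\Vm(\sX)=\tau\sum_{n\geq0}c_n .
\]
\end{defi}

For a constant model, $F$ comes from $k$. We recall Bourqui's product in
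this case \cite[\S5.4]{Bo}. Let $G$ be a finite quotient of the Galois
group of $k$ through which it acts on $\NS$. The $n$-th factor is
\[
\Bigl(\Phi_n[X_0]\,\bL^{-nd}\prod_{\mathcal C}
\mathscr P_{\mathcal C}(\bL^{-n})^{\eta_{\mathcal C,n}}\Bigr)^{\psi_n(\sC)} .
\]
Here $\mathcal C$ runs through the conjugacy classes of cyclic subgroups of
$G$, and $\mathscr P_{\mathcal C}(z)=\det(1-z\gamma\mid\NS_\bQ)$ for
$\langle\gamma\rangle\in\mathcal C$. The exponent $\eta_{\mathcal C,n}$ is
the virtual Artin motive whose character is the indicator function of
$\{\gamma:\langle\gamma^n\rangle\in\mathcal C\}$ \cite[\S5.5]{Bo}. Hence
$\prod_{\mathcal C}\mathscr P_{\mathcal C}(z)^{\eta_{\mathcal C,n}}$ has
character $\gamma\mapsto\det(1-z\gamma^n\mid\NS_\bQ)$, and so it equals
$\sum_i(-z)^i\Phi_n[\wedge^iA]$. Bourqui's product is therefore
\begin{equation}\label{eq:bourqui}
\bL^{(1-g)d}\prod_{n\geq1}\Phi_n(F(1))^{\psi_n(\sC)} .
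\end{equation}

\subsection{The topologies used}

\begin{defi}
We define three decreasing filtrations of $\sM$.
\begin{enumerate}
\item The \emph{dimensional filtration}: $D^n$ is generated by the classes
$[M]\bT^n$ with $M$ effective.
\item The \emph{smash filtration}: $S^w$ is generated by the classes
$[M]\bT^m$, where $M$ is a direct summand of
\[
M(Y_0)\otimes\wt M(Y_1)\otimes\dots\otimes\wt M(Y_r)
\]
for some smooth projective varieties $Y_i$, with $r\geq0$, $m\in\bZ$ and
$r+2m\geq w$.
\item The \emph{weight filtration}: $W^w$ is generated by the classes of
geometric motives all of whose weights are $\leq-w$.
\end{enumerate}
The corresponding completions are $\wh\sM^D$, $\wh\sM^S$ and $\wh\sM^W$,
and similarly for $\sM_\bQ$.
\end{defi}

No realization enters the definition of $D$ or $S$. Since $\Sym^nM$ and
$\wedge^nM$ are direct summands of $M^{\otimes n}$, all three are
$\sigma$-filtrations. We have
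\begin{equation}\label{eq:chain}
D^n\subset S^{2n},\qquad
S^w\subset W^w\subset\{b:\deg\Poinc(b)\leq-w\}.
\end{equation}
Hence there are continuous morphisms
$\wh\sM^D\to\wh\sM^S\to\wh\sM^W$, and the last ring maps continuously to
the completion used in \cite{Bo}.

\subsection{Statement of the results}

Let $A_0$ denote the Chow group of zero-cycles of degree zero.

\begin{hyp}\label{hyp:zero}
The group $A_0(X_{K(X)})\otimes\bQ$ is zero.
\end{hyp}

This holds if $X$ is rationally chain connected, hence for Fano varieties
in every characteristic \cite[V.2.13]{Ko}. It implies $b_1(X)=0$ and
$\Htr(X)=0$ (Lemma \ref{lm:split}).

\begin{thm}\label{thm:main}
Suppose that $b_1(X)=0$, and let $\sX$ be any model of $X$.
\begin{enumerate}
\item The series $\sum_nc_n$ converges in $\wh\sM^W$ if and only if
$\Htr(X)$ has no non-zero vector fixed by $\Gal(K^{\mathrm s}/K\overline k)$.
In that case $c_n\in W^n$ for all $n$. Otherwise $\deg\Poinc(c_n)=0$ for
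all $n$.
\item Under Hypothesis \ref{hyp:zero}, we have $c_n\in S^n$ for all $n$.
Thus $\Vm(\sX)$ exists in $\wh\sM^S$.
\item If the model is constant and $\Htr(X)=0$, the product
\eqref{eq:bourqui} converges to $\Vm(\sX)$ in $\wh\sM_\bQ^W$. Under
Hypothesis \ref{hyp:zero} it does so in $\wh\sM_\bQ^S$.
\end{enumerate}
\end{thm}

The proof is given in subsection \ref{ss:proofmain}.

\begin{rem}
The hypotheses of Bourqui's convergence theorem imply $b_1(X)=0$ and
$\Htr(X)=0$ \cite[\S5.2]{Bo}, so that theorem is contained in (3).

In \cite[\S5.10]{Bo} he assumes the existence of Chow--K\"unneth components
$h^i$, and asks about convergence for the degree of the absolute polynomial
$\sum_i[h^i(M)]u^i$. Suppose that these components are compatible with
direct sums and tensor products, and that $h^i(\wt M(Y))=0$ for $i\geq0$.
Then the elements of $S^w$ have degree $\leq-w$. So (2) and (3) answer this
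question in every dimension, under the hypothesis on zero-cycles that he
makes for surfaces.
\end{rem}

When $k$ is finite and $\Vm(\sX)$ exists in $\wh\sM^W$, put
\[
v(u)=\Tr\bigl(\Fr\mid\Poinc(\Vm(\sX))\bigr)\in\bC((u^{-1})).
\]

\begin{thm}\label{thm:finite}
Suppose that $k$ has $q$ elements, that $b_1(X)=0$ and that $\Htr(X)=0$.
\begin{enumerate}
\item For every $q$, the series $\sum_n\#(\tau c_n)$ converges absolutely
to $\sV(\sX)$.
\item If $\sum_{i\geq2}b_i(X)\,q^{-i/2}<1$, then $v(u)$ converges
absolutely at $u=-1$, and $v(-1)=\sV(\sX)$.
\item If the model is constant, then for every $q$ the series $v(u)$
converges for large $|u|$. It extends to a multivalued holomorphic function
on the complement of a discrete subset of $\{|u|>q^{-1/2}\}$. Every branch
tends to $\sV(\sX)$ as $u$ tends to $-1$ along a segment.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:sharp}
Let $b\geq3$, and let $X_0$ be obtained from $\bP^2$ by $b-1$ successive
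blow-ups of rational points over a field with $q$ elements. Take
$\sX=X_0\times\bP^1$. Then the coefficients of $v(u)$ are not polynomially
bounded after the substitution $s=q^{-1}u^{-2}$, and $v(u)$ diverges at
$u=-1$ if $q\leq b-1$.
\end{prop}

These two statements are proved in subsection \ref{ss:prooffinite}.

\begin{rem}
For the surfaces of Proposition \ref{prop:sharp}, the condition in (2)
reads $q\geq b+1$, so it is sharp up to a single value of $q$. In general,
if $b$ is the largest Betti number of $X$, it holds as soon as
$q-\sqrt q\geq b$. The estimate of \cite[\S5.8]{Bo} requires $q>(1+b)^2$.
(The bound printed in \cite[\S5.4]{Bo} has a constant $\frac12$ where that
estimate gives $2$. The case $q=3$, $b=4$ shows that $\frac12$ is too
small.) The proposition also shows that $\Poinc(\Vm)$ need not have
polynomial growth in the sense of \cite{Ek}, another point left open in
\cite[\S5.4]{Bo}.
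\end{rem}

\subsection{Some lemmas}

The first lemma combines the usual Chow--K\"unneth projectors attached to
divisors (compare \cite{KMP}) with the argument of \cite{BS}. It is valid
over any field in place of $K$.

\begin{lemma}\label{lm:split}
In $\CHM(K)$ there is a decomposition
$M(X)\simeq\un\oplus(A\otimes\bT)\oplus P$ with
\[
H^0(P)=0,\qquad H^{-1}(P)\simeq H^1(X_{\overline K},\bQ_\ell)^\vee,\qquad
H^{-2}(P)\simeq\Htr(X)^\vee .
\]
Under Hypothesis \ref{hyp:zero} we have $P\simeq Q\otimes\bT$ with $Q$
reduced. In particular, $b_1(X)=0$ and $\Htr(X)=0$ in that case.
\end{lemma}

\begin{proof}
We may work over the perfect closure of $K$. A rational zero-cycle $z$ of
degree one splits off $\un$. The intersection pairing identifies
$\NS_\bQ^\vee$ with the space of one-cycles on $X_{\overline K}$ modulo
numerical equivalence. Over a finite Galois extension, lift $\NS_\bQ$ to
$\CH^1\otimes\bQ$ and $\NS_\bQ^\vee$ to $\CH_1\otimes\bQ$. By averaging we
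may make both lifts equivariant. They define morphisms
$A\otimes\bT\to M(X)\to A\otimes\bT$ whose composite is the identity. There
is no non-zero morphism between $\un$ and $A\otimes\bT$ in either
direction, so these two summands are orthogonal. Their complement $P$ has
the stated cohomology.

Now assume Hypothesis \ref{hyp:zero}. The projector
$p=\Delta_X-[X\times z]$, whose image is $\wt M(X)$, vanishes over the
generic point of the first factor. Hence it is supported on $Z\times X$ for
some divisor $Z\subset X$. By \cite{dJ} there is a surjection
$f\colon Y\to Z$ with $Y$ smooth and projective of pure dimension $d-1$. We
can then write $p=(f\times\mathrm{id})_*\gamma$ with
$\gamma\in\CH_d(Y\times X)\otimes\bQ$. Thus $p$ is the composite
\[
M(X)\xrightarrow{\ {}^t\Gamma_f\ }M(Y)\otimes\bT
\xrightarrow{\ \gamma\ }M(X).
\]
So $\wt M(X)$, and with it $P$, is a direct summand of $M(Y)\otimes\bT$.
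That is, $P\simeq Q\otimes\bT$ with $Q$ effective.

If the Artin summand of $Q$ given by Lemma \ref{lm:reduced} were non-zero,
$\bT$ would be a direct summand of $P$ over $\overline K$. The projection
$M(X_{\overline K})\to P_{\overline K}\to\bT$ would then be a divisor with
non-zero class in $H^{-2}(P)^\vee(1)$. This is impossible, because that
space is a complement to $\NS\otimes\bQ_\ell$. Hence $Q$ is reduced.
\end{proof}

\begin{lemma}\label{lm:DW}
We have $D^0\cap W^1\subset S^1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:reduced}, an element of $D^0$ is a sum $b_0+b_1$, where
$b_0$ is a virtual Artin motive and $b_1\in S^1$. If the sum lies in $W^1$,
then so does $b_0$, and $\Poinc(b_0)=0$. A virtual Artin motive is
determined by its character, so $b_0=0$.
\end{proof}

For $b\in W^0$, let $\varepsilon(b)\in\bZ$ be the virtual dimension of the
constant term of $\Poinc(b)$. This is a ring morphism which vanishes on
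$W^1$. By Macdonald's formula,
\begin{equation}\label{eq:eps}
\varepsilon(Z(b,t))=(1-t)^{-\varepsilon(b)} .
\end{equation}

Let $V\subset\sC$ be open and non-empty. Let $D^n(V)\subset K_0(\CHM(V))$
be generated by the classes $[M]\bT^n$ with $M$ effective. Let $W^w(V)$ be
generated by the classes $[M]$ such that $\cH^j(M)=0$ for $j>-w$. These are
again $\sigma$-filtrations.

\begin{lemma}\label{lm:int}
\begin{enumerate}
\item We have $\int_VD^n(V)\subset D^{n-1}$ and
$\int_VW^w(V)\subset W^{w-2}$.
\item Suppose that $\cH^j(M)=0$ for $j>-2$. Let $\nu$ be the dimension of
the coinvariants of $\cH^{-2}(M)$ under $\pi_1(V_{\overline k})$. Then
$\varepsilon(\int_V[M])=\nu$, and $\int_V[M]\in W^1$ if $\nu=0$.
\item If $x$ is a closed point, $\int_x$ maps the step $S^w$ of the smash
filtration over $\kappa_x$ into $S^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By relative purity, $\pi_!M(\mathscr Y/V)\otimes\bT$ is the Voevodsky
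motive of the smooth $k$-variety $\mathscr Y$. Its direct summands are
effective geometric motives, so their classes lie in $D^0$. This proves the
first inclusion.

The cohomology of $\pi_!M$ is the abutment of a spectral sequence with
terms $H^i_c(V_{\overline k},\cH^j(M))$, $0\leq i\leq2$. After spreading
out, \cite[3.3.1]{De} shows that such a term has weights $\leq i+j$. This
proves the second inclusion. Under the assumption of (2), weight zero can
occur only in $H^2_c(V_{\overline k},\cH^{-2}(M))$. That group is the space
of coinvariants twisted by $\bQ_\ell(-1)$, so it is pure of weight zero and
has dimension $\nu$. This proves (2).

In (3), the morphism $\pi$ is finite \'etale. The functor $\pi_!$ commutes
with twists, and it sends $M(Y)$ and $\wt M(Y)$ to the corresponding
motives of $Y$ viewed over $k$. Moreover $\pi_!(M\otimes M')$ is a direct
summand of $\pi_!(M\otimes\pi^*\pi_!M')=\pi_!M\otimes\pi_!M'$. The
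assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proofmain}

By continuity, the decomposition of Lemma \ref{lm:split} extends over a
non-empty open subset $V\subset U$. Under Hypothesis \ref{hyp:zero} we may
also suppose that $P\simeq Q\otimes\bT$ over $V$, with $Q$ effective. By
\eqref{eq:loc},
\[
N_m=N_m'+\sum_{x\in U\setminus V}\int_x\Log_mF_x,\qquad
N'_m=\int_V\Log_mF|_V .
\]

Let $x\in U\setminus V$. Since $\sX_x$ is geometrically connected,
$a_x=[\wt M(\sX_x)]$. So the coefficient of $t^j$ in $F_x$ lies in $S^j$.
Lemmas \ref{lm:log} and \ref{lm:int}(3) give
\begin{equation}\label{eq:points}
N_m-N_m'\in S^m\subset W^m\qquad(m\geq1).
\end{equation}
Over $V$ we have $a=[A]\bT+[P]$. Hence the coefficient of $t$ in $F$ is
$[P]$, and $N_1'=\int_V[P]$.

\smallskip\noindent\emph{Proof of (1).}
Since $b_1(X)=0$, the lisse sheaves $\cH^j(P)$ vanish for $j>-2$. So
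$a\in W^2(V)$, and the coefficient of $t^j$ in $F$ lies in $W^{2j}(V)$.
Lemmas \ref{lm:log} and \ref{lm:int}(1) give $N'_m\in W^{2m-2}$. With
\eqref{eq:points}, this shows that $N_1\in W^0$ and that $N_m\in W^m$ for
$m\geq2$.

Let $\nu$ be the dimension of the space of invariants of $\Htr(X)$ under
$\Gal(K^{\mathrm s}/K\overline k)$. It is also the dimension of the
coinvariants of $\cH^{-2}(P)$. If $\nu=0$, then $N_1\in W^1$ by Lemma
\ref{lm:int}(2), and Lemma \ref{lm:log} applied to $E(t)$ gives
$c_n\in W^n$. If $\nu>0$, then all the $c_n$ lie in $W^0$, and
\eqref{eq:eps} gives $\varepsilon(E(t))=(1-t)^{-\nu}$. Every coefficient of
this series is non-zero, so $\deg\Poinc(c_n)=0$ for all $n$.

\smallskip\noindent\emph{Proof of (2).}
Now $a=([A]+[Q])\bT$ lies in $D^1(V)$, so the coefficient of $t^j$ in $F$
lies in $D^j(V)$. Lemmas \ref{lm:log} and \ref{lm:int}(1) give
\begin{equation}\label{eq:dimN}
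N'_m\in D^{m-1}\qquad(m\geq1).
\end{equation}
For $m\geq2$ it follows that $N_m'\in S^{2m-2}\subset S^m$. For $m=1$ we
have $N_1'\in D^0$, and also $N_1'\in W^1$ because $\nu=0$. So
$N_1'\in S^1$ by Lemma \ref{lm:DW}. By \eqref{eq:points}, $N_m\in S^m$ for
all $m$, and Lemma \ref{lm:log} gives $c_n\in S^n$.

\smallskip\noindent\emph{Proof of (3).}
Let $\Fil$ be $W$ in the first case and $S$ in the second. We apply Lemma
\ref{lm:split} to $X_0$ over $k$. In the second case $X_0$ inherits the
hypothesis on zero-cycles, since rational Chow groups inject under field
extensions. The coefficients of $F\in\sM[t]$ satisfy $f_1=[P]\in\Fil^3$ and
$f_j\in\Fil^{2j}$. Hence $f_j\in\Fil^{j+2}$ for all $j\geq1$, and
$\Phi_n(f_j)\in\Fil^{nj+2n}$.

On the other hand $[\sC]\in D^{-1}$. So $\psi_n(\sC)\in\Fil^{-2n}$ and
$\binom{\psi_n(\sC)}{i}\in\Fil^{-2ni}$. Consequently, in
\[
\binom{\psi_n(\sC)}{i}\bigl((\Phi_nF)(t^n)-1\bigr)^i
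\]
the coefficient of $t^r$ lies in $\Fil^r$, and it vanishes for $r<ni$. We
may therefore put $t=1$ in Proposition \ref{prop:constant}, both in each
binomial series and in the product over $n$. This gives (3). \qed

\subsection{Proof of Theorem \ref{thm:finite} and Proposition
\ref{prop:sharp}}\label{ss:prooffinite}

We keep the notation of the previous subsection.

\smallskip\noindent\emph{Proof of (1).}
For $x\in V$, the motive $P_x$ has weights $\leq-3$. The coefficient of
$t^j$ in $F_x$ has weights $\leq-2j$. Hence, uniformly in $x\in V$ and
$|z|\leq q_x^{1/2}$,
\[
(\#F_x)(z)=1+O\bigl(q_x^{-3/2}|z|+q_x^{-2}|z|^2\bigr).
\]
There are $O(q^n)$ closed points of degree $n$. So the product in
Proposition \ref{prop:count} converges normally on compact subsets of
$\{|t|<q^{1/2}\}$. Its Taylor series $\sum_n\#c_n\,t^n$ thus converges
absolutely at $t=1$, with sum $\prod_{x\in U}(\#F_x)(1)$. Multiplying by
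$\#\tau$ gives \eqref{eq:classical}.

\smallskip\noindent\emph{Proof of (2).}
We use the Hadamard norm of \cite{BDH}. If the $\ell$-adic Euler
characteristic of $b\in\sM$ contains the eigenvalue $\alpha$ of $\Fr$ with
multiplicity $n_\alpha\in\bZ$, put $\|b\|=\sum_\alpha|n_\alpha||\alpha|$.
This is subadditive and submultiplicative. It suffices to prove that
$\sum_n\|c_n\|<\infty$, since the sum in (1) can then be regrouped
according to weights.

Consider the direct summands $\cW$ of tensor products of the sheaves
$\cH^{-i}(M(\sX_U/U))$, $i\geq2$. They are lisse and pure on $U$. Their
breaks at the points of $\sC\setminus U$ are bounded by the largest break
of the sheaves $\cH^{-i}$. By the Grothendieck--Ogg--Shafarevich formula,
there is a constant $B$ such that
\[
\sum_j\dim H^j_c(U_{\overline k},\cW)\leq B\rk\cW
\]
for all such $\cW$. Define the \emph{size} of $\cW$, if it has weight $w$,
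to be $q^{w/2}\rk\cW$. The size of a formal combination $\sum r_i[\cW_i]$
is the sum of the sizes weighted by the $|r_i|$. Sizes multiply under
tensor products. By Deligne's bound, if the realization of $b$ is
represented by a combination of size $s$, then $\|\int_Ub\|\leq Bqs$.

Put $\beta=\sum_{i\geq2}b_i(X)q^{-i/2}<1$. The realization of $a$ has size
$\beta$. The class $\Phi_e[\cW]$ is the alternating sum of the hook Schur
functors of degree $e$ applied to $\cW$, and their direct sum is a direct
summand of $\cW^{\otimes e}$. So $\Phi_e(a)$ is represented by a
combination of size at most $\sum_i(b_i(X)q^{-i/2})^e\leq\beta^e$. For
$m\geq2$ we have $\Log_mF=\Log_m(1+at)$, and \eqref{eq:mobius} gives
\[
\|N_m\|\leq Bq\,\beta^m .
\]
Thus $\sum_{m\geq1}\|N_m\|<\infty$. Since $N_m\in W^1$, its eigenvalues
satisfy $|\alpha|\leq q^{-1/2}\leq2^{-1/2}$. The sum of the norms of the
coefficients of $Z(N_m,t^m)$ is therefore at most
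\[
\prod_\alpha(1-|\alpha|)^{-|n_\alpha|}\leq\exp(4\|N_m\|).
\]
Hence $\sum_n\|c_n\|\leq\exp(4\sum_m\|N_m\|)<\infty$.

\smallskip\noindent\emph{Proof of (3).}
Let $\varphi_n(u)$ and $p_n(u)$ be the traces of $\Fr$ on
$\Poinc(\Phi_n(F(1)))$ and $\Poinc(\psi_n(\sC))$. They are Laurent
polynomials, and Theorem \ref{thm:main}(3) gives
\begin{equation}\label{eq:v}
v(u)=(qu^2)^{(1-g)d}\prod_{n\geq1}\varphi_n(u)^{p_n(u)} .
\end{equation}
For a Chow motive $M$, Macdonald's formula shows that the trace of $\Fr$ on
$\Poinc(\Phi_n[M])$ is $\sum_i\pm\Tr(\Fr^n|H^i(M))u^{ni}$. Now $F(1)-1$ is
a combination of Chow motives of weights $\leq-3$. So, uniformly in $n$ and
$|u|\geq q^{-1/2}$,
\[
\varphi_n(u)=1+O\bigl(|q^{1/2}u|^{-3n}\bigr),\qquad
p_n(u)=O\bigl(|q^{1/2}u|^{2n}\bigr).
\]
Given $r>q^{-1/2}$, there is thus an $n_0$ such that
$\sum_{n>n_0}p_n\log\varphi_n$ converges normally on $\{|u|\geq r\}$. The
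remaining factors are holomorphic near infinity, and they continue along
any path that avoids the zeros of $\varphi_1,\dots,\varphi_{n_0}$.

The value $p_n(-1)$ is the number of closed points of degree $n$ of $\sC$,
and $\varphi_n(-1)$ is the factor of \eqref{eq:classical} at each of them.
As $u\to-1$ along a segment, any branch of $\log\varphi_n(u)$ is
$O(1+|\log|u+1||)$. Hence $(p_n(u)-p_n(-1))\log\varphi_n(u)$ tends to zero.
Since $p_n(-1)$ is a non-negative integer, every branch of
$\varphi_n(u)^{p_n(u)}$ tends to $\varphi_n(-1)^{p_n(-1)}$, with the
convention $0^0=1$. This proves (3). \qed

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $\varphi(s)=(1-s)^b(1+bs+s^2)=1+O(s^2)$. With $s=q^{-1}u^{-2}$, formula
\eqref{eq:v} becomes
\[
s^2v=\varphi(s)^{1+1/s}\prod_{n\geq2}\varphi(s^n)^{p_n},\qquad
p_n=\frac1n\sum_{e|n}\mu(n/e)s^{-e}.
\]
The zero of $\varphi$ closest to the origin is the simple zero $-\theta$,
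where $0<\theta<1$ and $\theta+\theta^{-1}=b$. The product over $n\geq2$ is
holomorphic and does not vanish for $|s|<\sqrt\theta$. The first factor is
holomorphic for $|s|<\theta$. If it extended holomorphically to $-\theta$,
its logarithmic derivative
$(1+1/s)\varphi'/\varphi-s^{-2}\log\varphi$ would be meromorphic there, and
so would $\log\varphi$. This is impossible.

So the radius of convergence of $s^2v$ in $s$ is exactly $\theta<1$, which
gives the first assertion. If $q\leq b-1$, then $q+q^{-1}<b$. Hence
$\theta<q^{-1}$, and the series diverges at $s=q^{-1}$.
\end{proof}

\subsection{The dimensional filtration}

It remains to see whether $S$ can be replaced by $D$ in Theorem
\ref{thm:main}. In this subsection the model $\sX=X_0\times\sC$ is constant
and satisfies Hypothesis \ref{hyp:zero}. By Lemma \ref{lm:split} we may
write
\[
M(X_0)\simeq\un\oplus(A\otimes\bT)\oplus(Q\otimes\bT).
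\]

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item Let $\Fil$ be a multiplicative filtration of $\sM$ such that
$D^n\subset\Fil^{2n}$ for all $n$. Then $\sum_nc_n$ converges for $\Fil$ if
and only if $[\Sym^n(M(\sC)\otimes Q)]$ tends to zero for $\Fil$.
\item Suppose that $k$ has characteristic zero, and that $\Vm(\sX)$ lies in
the image of $\wh\sM_\bQ^D\to\wh\sM_\bQ^S$. Then $h^{1,j}(X_0)=0$ for every
odd $j\geq3$. If $g\geq1$, then $h^{1,j}(X_0)=0$ for every $j\geq2$.
\item Suppose that $k$ is algebraically closed of characteristic zero and
that $d=3$. Then $\sum_nc_n$ converges in $\wh\sM^D$ if and only if $g=0$
or $b_3(X_0)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Here we can take $V=\sC$. Then $N_1=[\sC][Q]\bT=[M(\sC)\otimes Q]$, and
$N_m\in D^{m-1}$ by \eqref{eq:dimN}. Hence
\begin{equation}\label{eq:factor}
E(t)=Z(N_1,t)\,H(t),\qquad H(t)=\prod_{m\geq2}Z(N_m,t^m),
\end{equation}
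and the coefficient of $t^n$ in $H(t)^{\pm1}$ lies in
$D^{\lceil n/2\rceil}$. The series whose coefficients lie in $D^0$ and tend
to zero for $\Fil$ form a ring, and $H(t)$ is a unit of that ring. This
proves (1). Since $Z(b,t)$ is also a unit for $b\in D^1$, the criterion
depends only on $N_1$ modulo $D^1$.

For (2), let $\HD\colon\sM\to\bZ[x^{\pm1},y^{\pm1}]$ be the ring morphism
defined by Hodge cohomology, normalized by
\[
\HD([M(Y)])=\sum_{i,j}(-1)^{i+j}h^{i,j}(Y)\,x^iy^j .
\]
It maps $D^n$ into $(xy)^n\bZ[x,y]$, and it maps $S^w$ to combinations of
monomials of total degree $\geq w$. So it extends to $\wh\sM_\bQ^S$, with
values in series graded by total degree. The value of $\HD$ on an element
coming from $\wh\sM_\bQ^D$ is a Laurent polynomial plus an element of
$xy\,\bQ[[x,y]]$. Its coefficient of $x^0$ is thus a Laurent polynomial in
$y$. Since $\tau$ is a power of $\bL$, the assumption implies that
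$\HD(\sum_nc_n)|_{x=0}$ is a polynomial in $y$.

Put $h_0=0$ and $h_j=h^{1,j+1}(X_0)$ for $j\geq1$. As $Q$ is reduced,
$\HD([Q])|_{x=0}=\sum_j(-1)^jh_jy^j$. Multiplying by $1-gy$ gives
\[
\HD(N_1)|_{x=0}=\sum_{j\geq1}\delta_jy^j,\qquad
\delta_j=(-1)^j(h_j+gh_{j-1}).
\]
We have $H(t)\equiv1$ modulo $D^1$. So \eqref{eq:factor} and Macdonald's
formula give
\[
\HD\Bigl(\sum_nc_n\Bigr)\Big|_{x=0}=\prod_{j\geq1}(1-y^j)^{-\delta_j}.
\]
This rational function has a pole of order
$\sum_{j\text{ even}}(h_j+gh_{j-1})$ at $y=-1$. Therefore
$h_j=gh_{j-1}=0$ for every even $j\geq2$, which is (2).

For (3), note that $h^{0,3}(X_0)=0$, because $[\wt M(X_0)]\in D^1$. So
$b_3(X_0)=2h^{1,2}(X_0)$, and the condition is necessary by (2).
Conversely, Gorchinskiy and Guletski\u\i\ \cite[Theorem 8]{GG} decompose
the motive of a threefold with representable zero-cycles. As $b_1(X_0)=0$,
their result reads
\[
h(X_0)\simeq\un\oplus\bL^{\oplus b_2}\oplus(h^1(J)\otimes\bL)
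\oplus(\bL^2)^{\oplus b_2}\oplus\bL^3
\]
for an abelian variety $J$ of dimension $b_3/2$. Hence
$[Q]\equiv[h^1(J)^\vee]$ modulo $D^1$. If $b_3=0$, then $N_1\in D^1$. If
$g=0$, then $N_1\equiv[h^1(J)^\vee]$ modulo $D^1$, and
$\Sym^nh^1(J)^\vee=0$ for $n>b_3$ (see \cite{Ki}). In both cases (1)
applies, with $\Fil^w=D^{\lceil w/2\rceil}$.
\end{proof}

We can now answer the question on the dimensional filtration raised in
\cite[\S5.4]{Bo}.

\begin{cor}\label{cor:dim}
Suppose that $k$ has characteristic zero. Let $X_0$ be a smooth cubic
fourfold and $\sC$ any curve, or let $X_0$ be a smooth cubic threefold and
$g\geq1$. Then Bourqui's product, formed in
$K_0(\Var_k)[\bL^{-1}]\otimes\bQ$, does not converge for the dimensional
filtration.
\end{cor}

\begin{proof}
The morphism $Y\mapsto[Y]$ to $\sM_\bQ$ sends the dimensional filtration
into $D$. It sends the factors of that product to those of
\eqref{eq:bourqui} \cite[\S\S2.4 and 4.2]{Bo}. By Theorem
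\ref{thm:main}(3), a limit would give a preimage of $\Vm(\sX)$ in
$\wh\sM_\bQ^D$. But $h^{1,3}=1$ for a cubic fourfold and $h^{1,2}=5$ for a
cubic threefold, which contradicts Theorem \ref{thm:dim}(2).
\end{proof}

\begin{rem}
Theorem \ref{thm:dim}(1) also explains the shape of $S$. Let
$Y\subset\bP^d$ be smooth and geometrically connected, of codimension at
least two. Take for $X_0$ the blow-up of $\bP^d$ along $Y$, and take
$\sC=\bP^1$. The blow-up formula gives $N_1\equiv[\wt M(Y)]$ modulo $D^1$.
So the Tamagawa volume exists for $\Fil$ if and only if
$[\Sym^n\wt M(Y)]$ tends to zero. Equivalently, the sequence
$[\Sym^nM(Y)]$ converges, which is the motivic form of the stabilization of
symmetric powers considered in \cite{VW,Li}. Thus a filtration containing
$D$ that works for all rational varieties must make these symmetric powers
small for every $Y$. The filtration $S$ asks the same of all direct
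summands of $n$-fold tensor products of reduced motives.
\end{rem}

\begin{rem}
In the Grothendieck ring of varieties there is a further obstruction, which
is detected by torsion as in \cite{Ek}. Let $k=\bC$, and let $X_0$ be the
Artin--Mumford threefold \cite{AM}. It is unirational with $b_3=0$, so its
Tamagawa volume exists in $\wh\sM^D$ for every $\sC$. Because of the
torsion in $H^3(X_0,\bZ)$, the integer
$\delta=\dim H^2(X_0,\mathbf F_2)-b_2$ is positive.

By \cite{Bit}, the Poincar\'e polynomial modulo $2$ of smooth projective
varieties extends to a ring morphism on $K_0(\Var_\bC)[\bL^{-1}]$, and this
morphism is continuous for the dimensional filtration. It sends the local
factor $\lambda=(1-\bL^{-1})^{b_2}[X_0]\bL^{-3}$ to
$1+\delta u^{-2}+\cdots$, and it sends $[\sC]$ to $u^2+\cdots$. So the
image of $\binom{[\sC]}{i}(\lambda-1)^i$ has constant term $\delta^i/i!$,
which is non-zero. The first factor $\lambda^{[\sC]}$ of Bourqui's product
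therefore already diverges for the dimensional filtration on varieties.
\end{rem}

\end{document}
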